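# The reflective hull of the two-element chain in DCPO: a short self-contained proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Lyu, Chen and Kou proved that the reflective hull of the two-element chain is a proper, maximal Γ-faithful subcategory of DCPO, and they described the reflection. We reprove this from the definitions. The reflection of $D$ is the largest subset of the lattice $\Gamma(D)$ with two elementary properties. It depends only on that lattice, which gives Γ-faithfulness at once. For properness we give a counterexample to the Ho–Zhao problem whose order is a single inequality. We also show that every well-founded dcpo lies in the hull.

## 1. The theorem

*Maps* between dcpos are Scott continuous, and *closed* means Scott closed. A function between dcpos is a map exactly when the preimage of every principal ideal is closed. A *sub-dcpo* is a subset closed under directed suprema. Subcategories are full and closed under isomorphism.

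Let $\Gamma(D)$ be the complete lattice of closed subsets of a dcpo $D$, and let $\widehat D\subseteq\Gamma(D)$ be the sub-dcpo of nonempty irreducible closed sets. Put $\eta(x)={\downarrow}x$ for $x\in D$. A class of dcpos is *Γ-faithful* if $\Gamma(D)\cong\Gamma(E)$ implies $D\cong E$ for its members.

A map $e:A\to B$ is *equable* if $e^{-1}:\Gamma(B)\to\Gamma(A)$ is bijective. In that case $e^{-1}$ is an order isomorphism, since it preserves intersections. Equivalently, precomposition $[B\to 2]\to[A\to 2]$ is an order isomorphism, where $2=\{0<1\}$.

A dcpo $K$ is *replete* if precomposition $[B\to K]\to[A\to K]$ is an order isomorphism for every equable $e:A\to B$. The replete dcpos form the category $\mathcal R_2$, which contains $2$. Weakly dominated dcpos are defined in Section 5.

**Theorem** (He, Lyu, Chen and Kou [3]).

**(a)** $\mathcal R_2$ is the least reflective subcategory of DCPO that contains a non-discrete dcpo. In particular, it is the reflective hull of $2$.

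**(b)** $\mathcal R_2$ is Γ-faithful, and no strictly larger subcategory of DCPO is Γ-faithful.

**(c)** The reflection of $D$ is the largest sub-dcpo $S$ with $\eta[D]\subseteq S\subseteq\widehat D$ for which $\eta:D\to S$ is equable. It is the eventual value of the transfinite sequence
$$S_0=\widehat D,\qquad S_{\alpha+1}=\{p\in S_\alpha: p\in\operatorname{cl}_{S_\alpha}\eta[p]\},\qquad S_\lambda=\bigcap_{\alpha<\lambda}S_\alpha\quad(\lambda\text{ a limit}).$$

**(d)** $\mathcal R_2\neq\mathrm{DCPO}$.

**(e)** $\mathcal R_2$ strictly contains the class of weakly dominated dcpos.

### Previous work

Ho and Zhao [5] asked whether DCPO is Γ-faithful. Ho, Goubault-Larrecq, Jung and Xi [4] showed that it is not, and that the class of dominated dcpos is. Miao, Hou, Jia and Li [8] extended the positive result to weakly dominated dcpos. Repleteness goes back to Hyland [6] and Taylor [9]. Reflectivity of $\mathcal R_2$ is a case of a theorem of Battenfeld, Keimel and Streicher [1].

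The only proof of the Theorem known to us is that of [3]. It runs as follows.

- The reflection is taken from [1].
- For (b), two dcpos are embedded in a common irreducible spectrum, and the sub-dcpo they generate is analysed.
- Part (c) has a separate development, which identifies the abstract reflection with the result of the transfinite process.
- Part (d) quotes the counterexample of [4]. Its order is a union of five relations, and its verification classifies all irreducible closed sets.
- Part (e) quotes the theory of $\prec$-compact elements from [8]. It also quotes Xu and Zhao's theorem [10] that their stratified Johnstone dcpo is determined among all dcpos by its closed-set lattice.

Chen and He [2] apply the Theorem and give further counterexamples to the Ho–Zhao problem. One is built in stages inside the product of $(0,1]$ with a dcpo of sequences.

### What is new

Our proof uses none of these results. It has three new ingredients.

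1. **A one-step construction** (Proposition 3). We take the union of all subsets that "present" a lattice. These subsets need not be dcpos, so we can test a point for membership by adjoining it. This gives reflectivity, Γ-faithfulness and the description of the reflection together. Irreducible sets and ordinals are needed only because (c) mentions them.
2. **A short counterexample to the Ho–Zhao problem** (Section 4), verified in full.
3. **Every well-founded dcpo is replete** (Proposition 5). Hence the well-founded dcpos form a Γ-faithful class, which we have not seen stated before. A truncation of our counterexample then gives strictness in (e).

## 2. The construction

We start with a standard observation.

**Lemma 1.** Let $e:A\to B$ be equable.

1. If maps $g,h:B\to K$ satisfy $ge\le he$, then $g\le h$.
2. If $A$ is replete, then $e$ is an isomorphism.

*Proof.* (1) Let $b\in B$ and $C={\downarrow}h(b)$. Then $e^{-1}h^{-1}(C)\subseteq e^{-1}g^{-1}(C)$. Hence $b\in h^{-1}(C)\subseteq g^{-1}(C)$.

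(2) There is a map $r$ with $re=\mathrm{id}_A$. Then $(er)e=e$, so $er=\mathrm{id}_B$ by (1). ∎

By (1), $K$ is replete as soon as maps into $K$ extend along equable maps.

Let $L$ be a complete lattice. Joins and principal ideals of elements of $L$ are always taken in $L$. For $S\subseteq L$, call $F\subseteq S$ *$S$-closed* if $F$ is a lower set of $S$, and $\bigvee I\in F$ whenever $I\subseteq F$ is directed and $\bigvee I\in S$. If $S$ is a sub-dcpo, this just says that $F$ is closed in $S$.

**Definition.** A subset $S\subseteq L$ *presents* $L$ if

- **(P1)** $a=\bigvee(S\cap{\downarrow}a)$ for every $a\in L$;
- **(P2)** every $S$-closed set $F$ contains, and therefore equals, $S\cap{\downarrow}\bigvee F$.

This extends the "$L$-representations" of [3] from sub-dcpos to arbitrary subsets. Condition (P2) is a relative form of the $C$-compactness of [5].

**Lemma 2.** Suppose $S$ presents $L$ and $S\subseteq T\subseteq L$. Then every $T$-closed set $F$ contains $S\cap{\downarrow}\bigvee F$.

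*Proof.* Each $x\in F$ is the join of $S\cap{\downarrow}x$, which is a subset of $F\cap S$. So $F\cap S$ has the same join as $F$. It is $S$-closed, so (P2) applies to it. ∎

**Proposition 3.** Suppose some subset presents $L$, and let $M=M(L)$ be the union of all such subsets. Then $M$ presents $L$, is a sub-dcpo of $L$, and is replete.

*Proof.* Let $M\subseteq T\subseteq L$. Then $T$ satisfies (P1), and Lemma 2 gives
$$M\cap{\downarrow}\textstyle\bigvee F\subseteq F\qquad\text{for every $T$-closed set }F.\tag{1}$$
Taking $T=M$ shows that $M$ presents $L$. We also obtain a test:

> Suppose that, for every $T$-closed $F$, each point of $T\setminus M$ below $\bigvee F$ lies in $F$. Then $T$ presents $L$, so $T=M$.

*$M$ is a sub-dcpo.* Let $I\subseteq M$ be directed and put $T=M\cup\{\bigvee I\}$. If $F$ is $T$-closed and $\bigvee I\le\bigvee F$, then $I\subseteq F$ by (1), so $\bigvee I\in F$. The test gives $\bigvee I\in M$.

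*$M$ is replete.* Let $e:A\to B$ be equable and let $f:A\to M$ be a map. Define $g:B\to L$ by
$$g(b)=\bigvee f[e^{-1}({\downarrow}b)].$$
For $a\in L$, let $C_a$ be the unique closed subset of $B$ with $e^{-1}(C_a)=f^{-1}({\downarrow}a)$. Then
$$g(b)\le a\iff e^{-1}({\downarrow}b)\subseteq e^{-1}(C_a)\iff b\in C_a.$$
So $g^{-1}({\downarrow}a)=C_a$, and $g$ is Scott continuous. Moreover $(ge)^{-1}({\downarrow}a)=f^{-1}({\downarrow}a)$ for all $a$, so $ge=f$.

It remains to show that $g$ takes values in $M$. Put $T=M\cup g[B]$, let $F$ be $T$-closed, and let $a=\bigvee F$. The set $g^{-1}(F)$ is closed, because $g$ is Scott continuous with values in $T$. By (1),
$$e^{-1}g^{-1}(F)=f^{-1}(F)=f^{-1}({\downarrow}a).$$
Hence $g^{-1}(F)=C_a=g^{-1}({\downarrow}a)$. Thus every point of $g[B]$ below $a$ lies in $F$, and the test gives $g[B]\subseteq M$. ∎

## 3. Proof of (a), (b) and (c)

Let $D$ be a dcpo and $L=\Gamma(D)$. For every $a\in L$ we have
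$$\eta^{-1}({\downarrow}a)=a=\bigvee\eta[a].\tag{2}$$
In particular, the order embedding $\eta:D\to L$ is Scott continuous, so $\eta[D]$ is a sub-dcpo isomorphic to $D$.

**Lemma 4.** For a sub-dcpo $S$ with $\eta[D]\subseteq S\subseteq L$, the following are equivalent:

1. $S$ presents $L$;
2. $\eta:D\to S$ is equable;
3. $p\in\operatorname{cl}_S\eta[p]$ for every $p\in S$.

*Proof.* Condition (P1) holds by (2). If $F$ is closed in $S$, then $\bigcup F=\eta^{-1}(F)$ is closed in $D$. So $\bigvee F=\eta^{-1}(F)$.

By (2), the function $a\mapsto S\cap{\downarrow}a$ is a right inverse of $\eta^{-1}:\Gamma(S)\to L$. Condition (P2) says that it is also a left inverse. This gives the equivalence of the first two statements.

Finally, $p\le\bigvee F$ if and only if $\eta[p]\subseteq F$. So (P2) is also equivalent to the third statement. ∎

Thus $\eta[D]$ presents $L$, and Proposition 3 applies. Write $M=M(\Gamma(D))$. Then **$M$ is replete and $\eta:D\to M$ is equable**. By Lemma 1, $D$ is replete if and only if $M=\eta[D]$.

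**Proof of (a).** By the definition of repleteness, every map from $D$ to a replete dcpo extends uniquely along $\eta:D\to M$. So this map is a reflection into $\mathcal R_2$.

Now let $\mathcal K$ be a reflective subcategory containing a dcpo $K$ with elements $x<y$. Then $2\cong\{x,y\}$ is a retract of $K$: send ${\downarrow}x$ to $x$ and everything else to $y$.

Precomposition with a $\mathcal K$-reflection $\kappa:D\to D'$ is bijective on maps into $K$, hence on maps into its retract $2$. So $\kappa$ is equable. If $D$ is replete, $\kappa$ is an isomorphism by Lemma 1, and $D\in\mathcal K$. ∎

**Proof of (b).** The poset $M(L)$ is defined from the order of $L$ alone. So if $D$ and $E$ are replete and $\Gamma(D)\cong\Gamma(E)$, then
$$D\cong M(\Gamma(D))\cong M(\Gamma(E))\cong E.$$
A strictly larger subcategory contains some non-replete $D$ as well as the replete dcpo $M(\Gamma(D))$. These two are not isomorphic. Their closed-set lattices are isomorphic, since $\eta$ is equable. ∎

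**Proof of (c).** The isomorphism $L\to\Gamma(M)$, $a\mapsto M\cap{\downarrow}a$, sends each $p\in M$ to a principal ideal of $M$. Principal ideals are nonempty and irreducible, so $M\subseteq\widehat D$. The first assertion now follows from Lemma 4.

For the second, we show by induction that each $S_\alpha$ is a sub-dcpo containing $M$. Only the successor step needs an argument. For $p\in S_\alpha$, put $F_p=\operatorname{cl}_{S_\alpha}\eta[p]$, so that $p\le\bigvee F_p$.

- If $p\in M$, then $p\in F_p$ by (1).
- If $p$ is the join of a directed set $I\subseteq S_{\alpha+1}$, then $q\in F_q\subseteq F_p$ for all $q\in I$. So again $p\in F_p$.

This completes the induction. The sequence decreases, so it is eventually constant. Its eventual value contains $M$ and presents $L$ by Lemma 4, so it equals $M$. ∎

## 4. Proof of (d): a counterexample to the Ho–Zhao problem

As in [4], the idea is to iterate Johnstone's dcpo [7] so that every point becomes a limit. We replace the strings of [4] by an ordered commutative monoid.

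Let $\mathbb N=\{0,1,\dots\}$. Let $W$ be the set of bounded nondecreasing sequences $u:\mathbb N\to\mathbb N$, with pointwise order and addition. Put $\|u\|=\max u$. Let $\chi_n\in W$ be the indicator function of $\{n,n+1,\dots\}$, and let $\chi_\infty=0$. Set
$$Y=(\mathbb N\cup\{\infty\})\times W,\qquad X=\mathbb N\times W\subseteq Y,$$
and define
$$(m,u)\sqsubseteq(n,v)\iff u\ge v+\delta(m,n),\qquad\text{where }\ \delta(m,n)=\begin{cases}0&m=n,\\ \chi_n&m\ne n.\end{cases}$$
We call $\{m\}\times W$ *column $m$*.

**The relation is a partial order.** It is reflexive. It is transitive because $\delta(l,n)\le\delta(l,m)+\delta(m,n)$: there is equality if $m=n$, and otherwise the last term is $\chi_n$. It is antisymmetric because $\delta(m,n)+\delta(n,m)\neq0$ for $m\ne n$.

**$Y$ is a dcpo and $X$ is a sub-dcpo.** A nonempty subset $\{m\}\times U$ of a column has supremum $(m,\inf U)$, where the infimum is pointwise. Indeed, $(n,v)$ is an upper bound exactly when $\inf U\ge v+\delta(m,n)$.

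It therefore suffices to show that every directed set $I$ has a cofinal subset in a single column. If its points in column $\infty$ are not cofinal, pass to a tail of $I$ that lies in $X$. Choose $(m,u)$ in this tail with $\|u\|$ least. A point $(n,v)\in X$ above $(m,u)$ with $n\neq m$ satisfies $\|u\|\ge\|v+\chi_n\|=\|v\|+1$. So all points of $I$ above $(m,u)$ lie in column $m$.

It follows that a lower set of $X$ or $Y$ is closed as soon as it is closed under directed suprema within columns. Also, every point is the supremum of an increasing sequence:
$$(m,u)=\sup_{n\in\mathbb N}\,(m,u+\chi_n).\tag{3}$$

**The inclusion $X\to Y$ is equable.** For $n\in\mathbb N$ we have
$$(\infty,u+\chi_n)\sqsubseteq(n,u)\sqsubseteq(\infty,u).$$
Together with (3), this shows that a closed set $G\subseteq Y$ contains $(\infty,u)$ if and only if it contains $\mathbb N\times\{u\}$. So $G$ is determined by $G\cap X$.

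Conversely, let $F$ be closed in $X$ and put
$$G=F\cup\{(\infty,u):\mathbb N\times\{u\}\subseteq F\}.$$
Then $G\cap X=F$. Suprema are given by the same formula in every column, so $G$ is closed under directed suprema within columns. To see that $G$ is a lower set, let $(m,u)\sqsubseteq(n,v)\in G$.

- If $m=n<\infty$, then $(m,u)\in F$.
- If $m\neq n$ and $n<\infty$, then $(k,u)\sqsubseteq(n,v)\in F$ for all $k\in\mathbb N$.
- If $n=\infty$, then $(k,u)\sqsubseteq(k,v)\in F$ for all $k\in\mathbb N$.

In each case $(m,u)\in G$. So $G$ is closed, and the inclusion is equable.

The inclusion is not surjective, so $X$ is not replete by Lemma 1. This proves (d). ∎

The dcpo $Y$ has greatest element $(\infty,0)$, whereas every $(n,0)$ is maximal in $X$. Thus $X$ and $Y$ are non-isomorphic countable dcpos with $\Gamma(X)\cong\Gamma(Y)$.

## 5. Proof of (e)

We recall the definitions from [5, 8]. An element $a\in L=\Gamma(D)$ is *$C$-compact* if it belongs to every nonempty closed $F\subseteq L$ with $a\le\bigvee F$. Let $C(L)$ be the poset of these elements. Write $a\lhd b$ if $a\subseteq{\downarrow}x$ for some $x\in b$. The dcpo $D$ is *weakly dominated* if
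$$\nabla b=\{a\in C(L):a\lhd b\}$$
is closed in $C(L)$ for every $b\in C(L)$. Note that $b\lhd b$ exactly when $b$ is a principal ideal.

Taking $T=L$ in (1) gives $\eta[D]\subseteq M\subseteq C(L)$.

**Weakly dominated dcpos are replete.** We use $\nabla$ as in [4, 8]. Let $D$ be weakly dominated and $p\in M$. Directed suprema in $M$ are joins in $L$, hence also suprema in $C(L)$. So $M\cap\nabla p$ is closed in $M$. It contains $\eta[p]$, whose join is $p$, so it contains $p$ by (P2). Thus $p$ is principal, and $M=\eta[D]$.

**Proposition 5.** A dcpo $D$ with no infinite strictly decreasing sequence is replete.

*Proof.* Suppose $p\in M$ is not principal. The set $\eta[p]$ has join $p$ and does not contain $p$. By (P2), it is not closed in $M$. It is closed under directed suprema, so it is not a lower set of $M$.

Hence there are $x\in p$ and $q\in M\setminus\eta[p]$ with $q\subseteq{\downarrow}x$. Since $q\subseteq p$ and $q\notin\eta[p]$, the set $q$ is not principal. So $p\supsetneq{\downarrow}x\supsetneq q$. Repeating the argument with $q$ produces an infinite strictly decreasing sequence in $D$, a contradiction. ∎

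**The inclusion in (e) is strict.** Let
$$P=\{(n,u)\in X:\|u\|\le2\}.$$
This is an upper set of $X$, hence a sub-dcpo.

A strictly decreasing sequence in $P$ has strictly increasing second coordinates. Each of these equals $\chi_i+\chi_j$ for unique $i\le j$ in $\mathbb N\cup\{\infty\}$. The pairs $(i,j)$ then strictly decrease in the product order, so the sequence is finite. By Proposition 5, $P$ is replete.

To see that $P$ is not weakly dominated, we follow the pattern of [3, Section 6]. For $v\in W$, the set $A_v=\{(m,u)\in P:u\ge v\}$ is closed in $P$. If $\|v\|\le1$, then
$$A_{v+\chi_n}\subseteq{\downarrow}(n,v)\subseteq A_v\quad(n\in\mathbb N),\qquad A_v=\bigvee_{n\in\mathbb N}A_{v+\chi_n}.\tag{4}$$
The inclusions are immediate from the order. The join is of an increasing sequence. It contains every $(m,v)$, $m\in\mathbb N$, by (3), and these points generate $A_v$ as a lower set. This proves (4).

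Each $A_v$ with $\|v\|\le1$ is $C$-compact. Indeed, let $F\subseteq\Gamma(P)$ be closed with $A_v\le\bigvee F$. Principal ideals are $C$-compact, so $F$ contains every ${\downarrow}(n,v)$. By (4), it then contains every $A_{v+\chi_n}$, and hence $A_v$.

In particular, $A_0=P$ and all the $A_{\chi_n}$ are $C$-compact. By (4) with $v=0$, the $A_{\chi_n}$ form an increasing sequence in $\nabla P$ with supremum $P$. But $P\notin\nabla P$, since $P$ has no greatest element. So $P$ is replete and not weakly dominated. This completes the proof of the Theorem. ∎
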